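\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\be}{{\bf e}}
\newcommand{\bm}{{\bf m}}
\newcommand{\ann}{\mathsf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{Einstein's Light-Quantum Confined:\\
the Sharp Localization Rate and Optimal Shape of a Photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The size and shape of a photon's envelope are derived from the quantized Maxwell
field. At high mean frequency $\omega$, the least fraction of a photon's energy
that must lie outside an envelope $K$ is $\exp\{-2\pi\rho\,\omega/c+o(\omega)\}$,
where $\rho$ is the largest radius of two equal, non-overlapping balls in $K$.
This is proved for every ellipsoid and every centrally symmetric convex body of
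revolution. The same exponent gives the least probability of not finding exactly
one photon in a pure state of mean energy $\hbar\omega$ that is exactly vacuum
outside $K$. Among all convex envelopes of given mean width, the best is a capsule
twice as long as it is wide. A symmetric convex envelope confines a collimated
photon at a given rate if and only if it contains the corresponding capsule.
For wavelength $\lambda$ and a small exterior fraction $\eps$, that capsule has,
to leading order, length $(\lambda/\pi^2)\ln(1/\eps)$ and diameter
$(\lambda/2\pi^2)\ln(1/\eps)$.
\end{abstract}

\section{Einstein's Light-Quantum and its Envelope}

Einstein proposed in 1905 that light consists of localized quanta of energy
$h\nu$, which are emitted and absorbed whole \cite{Einstein}. He gave them no
dimensions. Hunter, Kowalski and Alexandrescu \cite{HKA}, building on \cite{HW},
supplied dimensions with their Bohr model: a solution of Maxwell's equations is
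cut off at an ellipsoid of length $\lambda$ and diameter $\lambda/\pi$, and the
energy inside is set equal to $h\nu$. They point out that matching this field to
its exterior continuation over the whole ellipsoid is inconsistent with Maxwell's
equations. The question behind their model can be put without any cut-off:
\begin{quote}
How completely can a region of given size and shape contain one photon of given
frequency, and which shape does it best?
\end{quote}
There are two ways to measure the failure of containment:
\begin{enumerate}
\item require exactly one photon, and ask how much of its energy lies outside;
\item require exact vacuum outside, and ask how often the photon number is not one.
\end{enumerate}
We shall find that both lead to the same size and the same shape.

\subsection{The Photon's Localization in Quantum Field Theory}

Neither failure can be made zero. The energy density of one photon is never
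confined to a bounded region \cite{BB09,FJ}, and a state that is exactly vacuum
outside such a region cannot have exactly one photon \cite{Knight,Licht}.
Gulla and Skaar have recently reviewed the subject \cite{Review}.

For the first measure, the known results include almost exponential fall-off at
large distances \cite{BB98}, faster fall-off in transverse directions
\cite{Saari}, and uncertainty relations for second moments \cite{BB26}. For the
second, the closest work is that of Gulla, Ryen and Skaar \cite{GS,RGS}. They
construct strictly localized states near to one photon, and they bound the
fidelity with a \emph{prescribed} photon from above and below, evaluating the
bounds numerically for spherical volumes. These results do not give the optimum
over all photons of a given frequency, or its dependence on the shape of the region.

Related lengths occur in the theory of vacuum entanglement. The local inverse
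temperature of a ball of radius $R$ has the maximum $\pi R$ \cite{HL}. The entropy
of a wave packet localized in a region of half-width $R$ is at most $2\pi R$ times
its energy \cite{HLM}. Direction-dependent temperatures for a slab have been
obtained by an eikonal method \cite{ACHP}. Our rate equals $\pi R$ for a ball, as
one would expect from \cite{HL}, and tends to $2\pi R$ for a long thin ellipsoid.
The contribution of this paper is the exact rate for non-spherical envelopes and
the determination of the optimal shape. To our knowledge both are new.

\subsection{The Capsule Law Summarized}

We put $\hbar=c=1$, so that $\omega=2\pi/\lambda$, and work at the instant $t=0$.
A hat denotes the unitary Fourier transform. With $n=k/|k|$, the projections onto
the two helicities are
\begin{equation}\label{proj}
P_\pm=\tfrac12\,(1-nn^{\rm T}\pm i\,n\times{}).
\end{equation}
The field operator $F=({\bf E}+i{\bf B})/\sqrt2$ has the expansion \cite{RS}
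\begin{equation}\label{field}
F(x)=\int\frac{d^3k}{(2\pi)^{3/2}}\,|k|^{1/2}\,\mathsf{e}(k)
\left[\ann_+(k)e^{ik\cdot x}+\ann_-^\dagger(k)e^{-ik\cdot x}\right],
\end{equation}
where $\mathsf{e}(k)$ is a unit vector in the range of $P_+$. A one-photon vector
$\phi$ is described by the two fields $\Phi_+=\langle0|F|\phi\rangle$ and
$\Phi_-=\langle0|F^\dagger|\phi\rangle$. They satisfy
\begin{equation}\label{norm}
P_\pm\Phi_\pm=\Phi_\pm,\qquad
\|\phi\|^2=\int\big(|\hat\Phi_+|^2+|\hat\Phi_-|^2\big)\frac{d^3k}{|k|},
\end{equation}
and the normally ordered energy density is $|\Phi_+|^2+|\Phi_-|^2$.

An \emph{envelope} $K$ is a compact convex set with interior points. The two
measures of containment are defined as follows.
\begin{itemize}
\item A state of \emph{type 1} is a one-photon vector of finite energy. Its
\emph{defect} is the fraction of its energy outside $K$. Its \emph{spectrum}
$\mu$ is the measure $(|\hat\Phi_+|^2+|\hat\Phi_-|^2)\,d^3k$, normalized to one.
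Its \emph{frequency} is $\int|k|\,d\mu$.\footnote{This is the centroid of the
power spectrum. The weighting by energy matters: superposing a very soft photon
can lower the mean energy greatly while hardly changing the defect.}
\item A state of \emph{type 2} is a unit vector in Fock space for which all
observables built from the fields outside $K$ have their vacuum statistics. This
is strict localization in the sense of Knight \cite{Knight}. Its \emph{defect} is
the probability that the photon number is not one. Its \emph{spectrum} $\mu$ is
the momentum distribution of its normalized one-photon component. Its
\emph{frequency} is its mean total energy.
\end{itemize}
Let $\eps_j(K,\omega)$ be the infimum of the defect over states of type $j$ with
frequency at most $\omega$.

The \emph{capsule} $\mathcal C(r,\be)$ is the convex hull of the two touching balls
of radius $r$ centered at $\pm r\be$, where $\be$ is a unit vector. Its length is
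$4r$ and its diameter is $2r$. Let $\rho(K)$ be the largest radius of a capsule
that fits in $K$ in some position. Equivalently, it is the largest radius of two
equal, non-overlapping balls in $K$. Throughout, $C$ denotes constants that may
depend on $K$ and may change from line to line, and $\omega$ is large.

\begin{theorem}[size]\label{size}
Let $K$ be an ellipsoid or a centrally symmetric convex body of revolution, and
let $\rho=\rho(K)$. For $j=1,2$,
\begin{equation}\label{law}
2\pi\rho\,\omega-C\omega^{1/3}\ \le\ \ln\frac1{\eps_j(K,\omega)}\ \le\
2\pi\rho\,\omega+C\omega^{1/3}(\ln\omega)^{2/3}.
\end{equation}
The left inequality holds for every envelope. For an ellipsoid with longest
semi-axis $a$ and shortest semi-axis $b$,
\begin{equation}\label{ell}
\rho=\frac a2\quad\text{if } a\le\sqrt2\,b,\qquad
\rho=b\sqrt{1-b^2/a^2}\quad\text{if } a\ge\sqrt2\,b .
\end{equation}
\end{theorem}

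The next theorem assumes no symmetry. The mean width $W$ of $K$ is the distance
between parallel supporting planes, averaged over all directions.

\begin{theorem}[best envelope]\label{best}
For every envelope and $j=1,2$,
\begin{equation}\label{iso}
\ln\frac1{\eps_j(K,\omega)}\ \le\ \frac{2\pi}{3}\,W\omega
+C\omega^{1/3}(\ln\omega)^{2/3}.
\end{equation}
Capsules attain the coefficient $2\pi/3$. For any other centrally symmetric
envelope it can be replaced by a smaller number.
\end{theorem}

A family of states labeled by $\omega\to\infty$ is a \emph{beam along} $\be$ if the
distribution of $k/\omega$ under $\mu$ tends to the point mass at $\be$. A beam is
thus monochromatic and collimated in the limit.

\begin{theorem}[shape]\label{shape}
Let the envelope $K$ be symmetric under inversion in the origin and under
reflection in the plane $x\cdot\be=0$, and let $r>0$. For each of the two types,
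a beam along $\be$ with defects at most $\exp\{-2\pi r\omega+o(\omega)\}$ exists
if and only if $K\supset\mathcal C(r,\be)$.
\end{theorem}

\subsection{Comparison with the Ellipsoidal Soliton}

The defects depend on the scale of $K$ only through its product with $\omega$.
The theorems therefore also describe a fixed wavelength and a growing envelope.
\begin{itemize}
\item The size depends on the tolerance. To leading order as $\eps\to0$, the
smallest symmetric envelope of a collimated photon with defect $\eps$ is the
capsule with
\begin{equation}
\text{length}=\frac{\lambda}{\pi^2}\ln\frac1\eps,\qquad
\text{diameter}=\frac{\lambda}{2\pi^2}\ln\frac1\eps .
\end{equation}
\item The optimal ratio of length to diameter is $2$, in place of the ratio $\pi$
of \cite{HKA}. This remains so if only ellipsoids are compared by volume. At fixed
$\rho$ the middle semi-axis should equal $b$, and eqn.~(\ref{ell}) then makes
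$ab^2$ least at $a=2b$. For the same exponent the volumes are:
\begin{itemize}
\item $10.5\,\rho^3$ for the capsule;
\item $12.9\,\rho^3$ for the best ellipsoid;
\item $15.4\,\rho^3$ for an ellipsoid with the proportions of \cite{HKA};
\item $33.5\,\rho^3$ for a ball.
\end{itemize}
\item At the actual size proposed in \cite{HKA}, a known bound on peak energy
density applies \cite{Tsang}. Suppose that the spectrum contains no wavelength
shorter than $\lambda$. The average of $P_\pm$ over directions is $1/3$, so the
Schwarz inequality gives
$|\Phi_\pm(x)|^2\le(4\pi/9\lambda^3)\int|\Phi_\pm|^2$. The proposed ellipsoid has
volume $\lambda^3/6\pi$. It therefore holds at most $2/27$ of the energy of such
a photon.
\end{itemize}

\subsection{Solution of Maxwell's Equations: a Wave Inside the Capsule}

We first construct a classical field that lies in the capsule and is almost
entirely of positive frequency. It is a superposition of small pulses whose foci
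run along a light-like segment. Its spectrum lies near a paraboloid
$|k|+k\cdot\be=\text{const}$, as does that of a focus wave mode
\cite{Brittingham}. The weights use the phase $[(1+s)/(1-s)]^{i\kappa}$, familiar
from the eigenfunctions of the finite Hilbert transform \cite{KP}.

\begin{lemma}\label{wave}
Fix $\rho>0$. For large $w$ put $\kappa=w^3$, $\delta=w^{-2}$,
$\rho'=\rho-2\delta$ and $k_*=\kappa/\rho'$. There is a smooth, divergence-free
field $f:\R^3\to\C^3$, supported in the interior of $\mathcal C(\rho,\be)$, with
$\int|P_+\hat f|^2d^3k=1$ and
\begin{align}
&\int\left[\frac{(|k|-k_*)^2}{w^2}+\frac{|k-k_*\be|^2}{w^4}\right]
|P_+\hat f|^2\,d^3k\le C,\label{pos}\\
&\int(1+|k|^2)\,|P_-\hat f|^2\,d^3k\le w^{C}e^{-2\pi\kappa}.\label{neg}
\end{align}
\end{lemma}

\begin{proof}
\emph{The weights.} Choose a nonzero smooth $\beta\ge0$ with compact support in
$(0,1)$, and let $\gamma(\sigma)=\int\beta(\nu)e^{i\nu\sigma}d\nu$. Then $\gamma$
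is a Schwartz function on the real line, and it is holomorphic and bounded for
$\im\sigma\ge0$. With $s=\tanh(\tau/2)$, define
\[
\Theta(s)=e^{i\kappa\tau}\gamma(w\tau)\,e^{-\tau^2},\qquad
g(q)=\int_{-1}^1\Theta(s)\,e^{-iqs}\,ds .
\]
The Gaussian makes $\Theta$ vanish to all orders at $s=\pm1$. We need three
properties of $g$.

For $q\le0$, use $ds=d\tau/(1+\cosh\tau)$ and move the contour to
$\im\tau=\pi-1/\kappa$. There $\im s\ge0$, so $|e^{-iqs}|\le1$. Also
$|1+\cosh\tau|\ge2\sin^2(1/2\kappa)$ and $|e^{i\kappa\tau}|=e^{1-\pi\kappa}$. Hence
\begin{equation}\label{g1}
|g(q)|\le C\kappa^2e^{-\pi\kappa}\qquad(q\le0).
\end{equation}

Next put $\sigma=w\tau$ and $D=-i\,d/ds-2\kappa$. On the coefficient of
$e^{i\kappa\tau}$, the operator $D/w$ acts as
\[
w^2\big(\cosh(\sigma/w)-1\big)-i\big(1+\cosh(\sigma/w)\big)\,\partial_\sigma .
\]
Both coefficients, and each of their $\sigma$-derivatives, are bounded by
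$C(1+\sigma^2)e^{|\sigma|/w}$ uniformly in $w\ge1$. When the operator is iterated,
the Gaussian absorbs the exponentials and $\gamma$ absorbs the powers of $\sigma$.
Thus $|D^n\Theta|\le C_nw^n/(1+\sigma^2)$. Since $ds\le d\sigma/2w$, integration
by parts gives
\begin{equation}\label{g2}
|w\,g(2\kappa+wy)|\le C_n(1+|y|)^{-n}\qquad\text{for all real $y$ and all }n.
\end{equation}

Finally, $\tau-2\tanh(\tau/2)=\tau^3/12+O(\tau^5)$. By dominated convergence,
\begin{equation}\label{g3}
w\,g(2\kappa+wy)\ \to\ g_\infty(y)=\tfrac12\int\gamma(\sigma)\,
e^{i\sigma^3/12-iy\sigma/2}\,d\sigma\qquad(w\to\infty),
\end{equation}
and $g_\infty$ is not identically zero.

\emph{The field.} Take a real unit vector $\bm\perp\be$, and a smooth function
$\chi$ supported in the unit ball with $\hat\chi(0)\ne0$. The field $f_0$ with
\[
\hat f_0(k)=k_*^{-1}\,(k\times\bm)\,\hat\chi\big(\delta(k-k_*\be)\big)
\]
is divergence-free and supported in $|x|\le\delta$. Let $F_0(t,x)$ solve Maxwell's
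equations $i\,\partial_tF_0=\nabla\times F_0$ with initial value $f_0$. It is
supported in $|x|\le\delta+|t|$. Before normalization, set
\[
f(x)=\int_{-1}^1\Theta(s)\,F_0(\rho's,\ x-\rho's\,\be)\,ds .
\]
Its support lies within distance $\rho'+\delta<\rho$ of the segment
$[-\rho\be,\rho\be]$, and so in the interior of the capsule. Because $k\times\bm$
is real and transverse,
\begin{equation}\label{spec}
|P_\pm\hat f|^2=\tfrac12\,|\hat f_0|^2\,
\big|g\big(\rho'(k\cdot\be\pm|k|)\big)\big|^2 .
\end{equation}
With the lower sign the argument of $g$ is never positive, and (\ref{g1}) gives
(\ref{neg}) for the unnormalized field.

For the upper sign, let $k_\perp$ be the part of $k$ perpendicular to $\be$. Use
coordinates $y\in\R$ and $Y\in\R^2$ defined by
\[
Q:=|k|+k\cdot\be=2k_*+wy/\rho',\qquad k_\perp=w^2Y .
\]
Then
\[
|k|=\frac Q2+\frac{|k_\perp|^2}{2Q},\qquad
k\cdot\be=\frac Q2-\frac{|k_\perp|^2}{2Q},\qquad
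d^3k=\frac{|k|}{Q}\,\frac{w^5}{\rho'}\,dy\,d^2Y .
\]
In the region $Q<k_*$, (\ref{g2}) bounds $g$ by $C_nw^{-2n}$ for every $n$, so this
region contributes less than any power of $1/w$ to our integrals. In the region
$Q\ge k_*$, both $|k|$ and $k\cdot\be$ differ from $k_*$ by at most
$Cw(|y|+|Y|^2)$. There, by (\ref{g2}) and the decay of $\hat\chi$, the measure
$w^{-3}|P_+\hat f|^2d^3k$ has a density in $(y,Y)$ bounded by
$C_n(1+|y|+|Y|)^{-n}$. By (\ref{g3}) this density converges pointwise to a
positive multiple of $|g_\infty(y)|^2|\hat\chi(Y,0)|^2$. Hence
$w^{-3}\int|P_+\hat f|^2$ tends to a positive limit. After normalization,
(\ref{pos}) and (\ref{neg}) both follow.
\end{proof}

\subsection{The Momentum Threshold of a Confined Wave}

We now show that a confined field with a small negative-frequency part has almost
no spectrum below a threshold that depends on direction. The method is to continue
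the spectrum along complex hyperbolas which join the forward and backward light
cones. These are boost orbits, of the kind underlying the theorem of Bisognano
and Wichmann \cite{BW}. The hyperbola is chosen to suit both the envelope and the
momentum.

Let $h(y)=\max_{x\in K}x\cdot y$ be the support function of $K$. Its even part
$\bar h(y)=\frac12[h(y)+h(-y)]$ is a norm. Given an orthonormal pair
$\be_1,\be_2$ and $z=(z',z'')\in\C^2$, put
\begin{equation}\label{spinor}
k_0(z)=z'^2+z''^2,\qquad k(z)=(z'^2-z''^2)\,\be_1+2z'z''\,\be_2 .
\end{equation}
Then $k_0^2=k\cdot k$. Real $z$ give points of the forward cone $k_0=|k|=|z|^2$,
and purely imaginary $z$ give points of the backward cone $k_0=-|k|$. For real $z$
let $N(z)=\bar h(k(z))^{1/2}$. The \emph{threshold function} is
\begin{equation}\label{T}
T(p)=\inf\,\big(N(z_1)+N(z_2)\big)^2 ,
\end{equation}
where the infimum is over all pairs $\be_1,\be_2$ and all nonzero $z_1,z_2\in\R^2$
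with $k(z_1+z_2)=p$.

The function $T$ is homogeneous of degree one, and the triangle inequality gives
$T(p)\ge|p|/C$. It is upper semicontinuous, since a choice admissible for $p$ can
be rotated and rescaled slightly to serve for nearby momenta. We write
$\|G\|_{-1}^2=\int|\hat G|^2(1+|k|^2)^{-1}d^3k$.

\begin{lemma}\label{thr}
Let $G$ be a $\C^3$-valued distribution supported in $K$, with $\|G\|_{-1}\le1$
and $\|P_-G\|_{-1}\le e^{-L/2}$, where $L$ is large. Let $Z$ be the set of $p$ with
$\pi T(p)\le L-20L^{1/3}(\ln L)^{2/3}$. Then
\begin{equation}\label{gap}
\int_Z\Big(1+\frac1{|p|}\Big)|P_+\hat G(p)|^2\,d^3p\le\frac C{L^2}.
\end{equation}
The same holds with $P_+$ and $P_-$ exchanged.
\end{lemma}

\begin{proof}
\emph{A holomorphic function on the cone.} Apply $G$ to $e^{-ik\cdot x}$ times a
cut-off that equals one near $K$ and falls to zero within distance $1/(1+|k|)$.
This shows that the entire function $\hat G$ satisfies
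\begin{equation}\label{PW}
|\hat G(k)|\le C(1+|k|)\,e^{h(\im k)}\qquad(k\in\C^3).
\end{equation}
On the complex cone $k_0^2=k\cdot k$ define
\[
U(k_0,k)=k_0^2\,\hat G-k\,(k\cdot\hat G)+ik_0\,k\times\hat G .
\]
Then $|U|\le C(1+|k|)^3e^{h(\im k)}$. By (\ref{proj}),
$U(\pm|p|,p)=2|p|^2P_\pm\hat G(p)$ for real $p$. The exchanged case of the lemma
is obtained by reversing the sign of the last term of $U$.

\emph{Smallness on the backward cone.} We claim that for real $p$
\begin{equation}\label{back}
|U(-|p|,p)|\le CL^3e^{-L/2}(1+|p|)^3 .
\end{equation}
Let $p\ne0$ and $d=\min(1,|p|)/10$. On the polydisc of radius $d$ about $p$, the
function $\Psi(k)=U(-\sqrt{k\cdot k},k)$ is holomorphic and bounded by
$B=C|p|^2(1+|p|)$. On the real cube of side $d$ centered at $p$, the hypothesis
bounds its root mean square by $CBd^{-3/2}e^{-L/2}$. By Cauchy's estimates, its
Taylor polynomial of degree less than $n$ differs from it on that cube by at most
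$2^{1-n}B$. Expansion in Legendre polynomials shows that such a polynomial is
bounded on the cube by $n^3$ times its root mean square. Taking
$n=\lceil L\rceil+1$, and noting that $Bd^{-3/2}\le C(1+|p|)^3$, gives (\ref{back}).

\emph{Restriction to a hyperbola.} Put $q_*=L/\pi$. Fix a choice in (\ref{T}) for
$p$, write $N_j=N(z_j)$, and suppose that $q_p:=(N_1+N_2)^2<q_*$. Set
\[
A=N_1N_2,\qquad \zeta_1=z_1\sqrt{N_2/N_1},\qquad \zeta_2=z_2\sqrt{N_1/N_2},
\qquad \ell_j=k(\zeta_j).
\]
Then $\bar h(\ell_1)=\bar h(\ell_2)=A$ and $4A\le q_p$. Insert
$z=s^{1/2}\zeta_1+s^{-1/2}\zeta_2$ in (\ref{spinor}). The result is a curve
$(k_0(s),k(s))$ on the cone, single-valued and holomorphic for complex $s\ne0$, with
\[
k(s)=s\,\ell_1+s^{-1}\ell_2+\text{a real constant vector}.
\]
It lies on the forward cone for $s>0$ and on the backward cone for $s<0$. It passes
through $(|p|,p)$ at $s=N_1/N_2$. Introduce the variable
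\[
q=A\,(s+s^{-1}+2),
\]
which equals $q_p$ at that point. All terms of $k(s)$ have coefficients bounded by
$CA$, and $A(|s|+|s|^{-1})\le|q|+4A$. Therefore $1+|k(s)|\le C(q_*+|q|)$.

Let $\alpha_j=\frac12[h(\ell_j)-h(-\ell_j)]$, $y_1=\im s$ and $y_2=\im s^{-1}$.
Subadditivity of $h$, together with $\min(|y_1|,|y_2|)\le1$, gives
\[
h(\im k(s))-\alpha_1y_1-\alpha_2y_2\le A(|y_1|+|y_2|)\le|\im q|+2A .
\]
Accordingly define
\[
J(s)=e^{i(\alpha_1s+\alpha_2/s)}\,U(k_0(s),k(s)),\qquad
S(q)=\ln\max\big(|J(s)|,|J(1/s)|\big).
\]
The points $s$ and $1/s$ are the two preimages of $q$. So $S$ is subharmonic in the
whole $q$-plane, the two branch points being removable. Real $q\ge q_*$ correspond
to $s>0$, and real $q\le0$ to $s<0$. Our bounds now read
\begin{equation}\label{three}
S(q)-3\ln(q_*+|q|)-\ln(CL^3)\ \le\
\begin{cases}
|\im q|+2A,& q\in\C,\\
0,& q\ge q_*,\\
-L/2,& q\le0 .
\end{cases}
\end{equation}

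\emph{A harmonic majorant.} Let $\mathcal D$ be the plane cut along $(-\infty,0]$
and $[q_*,\infty)$. Using principal square roots, define on $\mathcal D$
\[
V(q)=\operatorname{Re}\int_{q_*}^q\frac{\sqrt{q_*-x}}{\sqrt x}\,dx,\qquad
M(q)=\sqrt q+\sqrt{q_*-q}.
\]
The integrand is imaginary along both cuts, and its integral from $0$ to $q_*$ is
$\pi q_*/2=L/2$. Hence the harmonic function $V$ equals $0$ on the right cut and
$-L/2$ on the left cut. At infinity the integrand is
$\mp i\,[1-q_*/2x+O(x^{-2})]$ in the upper and lower half-planes, so $V-|\im q|$ is
bounded. The arguments of $q$ and $q_*-q$ differ by at most $\pi$, so
\[
|M|^2\ge|q|+|q_*-q|\ge\tfrac12(q_*+|q|).
\]
By (\ref{three}), the subharmonic function $S-V-6\ln|M|$ is bounded above in
$\mathcal D$, and it is at most $\ln(CL^3)$ at every finite boundary point. The
extended maximum principle \cite[Theorem 3.6.9]{Ransford} allows the single
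boundary point at infinity to be ignored for a function that is bounded above.
The bound $\ln(CL^3)$ therefore holds throughout $\mathcal D$.

At $q=q_p$ we have $M^2\le2q_*$ and $V\le-\frac23(q_*-q_p)^{3/2}q_*^{-1/2}$. Taking
the infimum in (\ref{T}), we obtain for $\pi T(p)<L$
\begin{equation}\label{point}
|P_+\hat G(p)|\le\frac{CL^6}{|p|^2}\,
\exp\left\{-\frac{2\,(L-\pi T(p))^{3/2}}{3\pi\sqrt L}\right\}.
\end{equation}

\emph{Integration.} On $Z$ the exponential in (\ref{point}) is at most $L^{-18}$.
Also $|p|\le CL$ there, so (\ref{PW}) gives $|P_+\hat G|\le CL$. Combining the two
bounds with exponents $1/2$ and $3/2$ yields $|P_+\hat G|^2\le CL^{-9/2}/|p|$.
Integration over $|p|\le CL$ proves (\ref{gap}).
\end{proof}

\subsection{Characteristics of the Threshold}

Let $T_{\max}$ be the maximum of $T$ on the unit sphere. It is attained because $T$
is upper semicontinuous. The capsule $\mathcal C(r,\be)$ has support function
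$r(|y|+|y\cdot\be|)$, and hence mean width $3r$.

\begin{lemma}\label{geo}
\begin{enumerate}
\item[(a)] For every envelope, $T_{\max}\le2W/3$. If $K$ is centrally symmetric and
equality holds, then $K$ is a capsule.
\item[(b)] If $K$ has the symmetries of Theorem~\ref{shape}, then
$K\supset\mathcal C(\frac12T(\be),\be)$.
\item[(c)] If $K$ is an ellipsoid or a centrally symmetric convex body of
revolution, then $T_{\max}\le2\rho(K)$.
\item[(d)] For an ellipsoid, $\rho(K)$ is given by eqn.~(\ref{ell}).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\be\perp\bm$ be unit vectors and $0\le\vartheta\le\pi/2$. Put
$n_\pm=\be\cos\vartheta\pm\bm\sin\vartheta$. In (\ref{T}) choose $\be_1=\be$,
$\be_2=\bm$ and $z_{1,2}=\frac12(1,\pm\tan\frac\vartheta2)$. Then
$k(z_1+z_2)=\be$ and $k(z_{1,2})=n_\pm/[2(1+\cos\vartheta)]$, so
\begin{equation}\label{pair}
(1+\cos\vartheta)\,T(\be)\le\tfrac12\Big(\sqrt{\bar h(n_+)}+\sqrt{\bar h(n_-)}\Big)^2
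\le\bar h(n_+)+\bar h(n_-).
\end{equation}
Averaging over the hemisphere of $n_+$ gives $\frac32T(\be)\le W$. If this is an
equality, then by continuity both inequalities in (\ref{pair}) are equalities for
all $n_+$. This forces $\bar h(n)=\frac12T(\be)(1+|n\cdot\be|)$ for every unit $n$.
When $K$ is centered at the origin, $h=\bar h$, and so $K$ is a capsule.

(b) The symmetries give $\bar h(n_+)=\bar h(n_-)=h(n_+)$. So (\ref{pair}) says that
$h(n)\ge\frac12T(\be)(1+|n\cdot\be|)$ for every unit $n$, which is the inclusion.

(c) Center $K$ at the origin. Choose a plane through the origin containing $p$, and
take $\be_1,\be_2$ in it. Let $K'$ be the orthogonal projection of $K$ on this
plane; its support function is the restriction of $h$. Let $\rho(K')$ be the
largest radius of two equal, non-overlapping discs in $K'$. We first show that
\begin{equation}\label{plane}
T(p)\le2\rho(K')\,|p| .
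\end{equation}

The set $\{\zeta\in\R^2:N(\zeta)\le1\}$ is compact and symmetric, and the origin is
an interior point. Let $N_c$ be the norm whose unit ball is the convex hull of this
set. Take real $z$ with $k(z)=p$. In the plane, a boundary point of the hull either
belongs to the set or lies between two points of the set. Hence $z=z_1+z_2$ with
$z_1,z_2\ne0$ and $N(z_1)+N(z_2)\le N_c(z)$, which gives $T(p)\le N_c(z)^2$.

A supporting line of the hull provides $\eta\in\R^2$ with $\eta\cdot z=N_c(z)$ and
$|\eta\cdot\zeta|\le N(\zeta)$ for all $\zeta$. The map $\zeta\mapsto k(\zeta)$
squares lengths and doubles angles, so
\[
h(k(\zeta))\ \ge\ (\eta\cdot\zeta)^2
=\tfrac12|\eta|^2\,|k(\zeta)|+\tfrac12\,k(\eta)\cdot k(\zeta).
\]
The right side is the support function of the disc with center $k(\eta)/2$ and
radius $|\eta|^2/2$. Thus $K'$ contains this disc, whose boundary passes through
the origin. By symmetry it contains the opposite disc as well. Therefore
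$|\eta|^2\le2\rho(K')$, and $T(p)\le(\eta\cdot z)^2\le|\eta|^2|p|$ proves
(\ref{plane}).

For a body of revolution, choose the plane through $p$ and the axis. Suppose that
$K'$ contains a disc with center $x$ and radius $r$. Any $y\in\R^3$ can be rotated
about the axis to a vector $y'$ in the plane with $x\cdot y'\ge x\cdot y$. Then
$h(y)=h(y')\ge x\cdot y+r|y|$, so $K$ contains the ball with the same center and
radius. Hence $\rho(K')\le\rho(K)$.

For an ellipsoid, choose the plane through $p$ and a shortest axis. Then $K'$ is an
ellipse with one semi-axis $b$ and the other at most $a$. It fits in a meridian
section of the spheroid with semi-axes $a,b,b$, and this spheroid fits in $K$. The
preceding paragraph again gives $\rho(K')\le\rho(K)$.

(d) Put $H(\xi)=[b^2+(a^2-b^2)\xi^2]^{1/2}$ and
$r_0=\min_{0\le\xi\le1}H(\xi)/(1+\xi)$. If $\be$ lies along the longest axis, then
$h(n)\ge H(|n\cdot\be|)\ge r_0(1+|n\cdot\be|)$ for unit $n$. So $\rho(K)\ge r_0$.

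Conversely, suppose a capsule $\mathcal C(r,\be)$ fits in $K$. By symmetry and
convexity it may be centered at the origin. Given $\xi\in[0,1]$, tilt $\be$ towards
the shortest axis through the angle $\arccos\xi$, stopping if it reaches that axis.
The resulting unit vector $n$ has $n\cdot\be\ge\xi$, and its component
perpendicular to the shortest axis has length at most $\xi$. Hence
$r(1+\xi)\le h(n)\le H(\xi)$, and $r\le r_0$.

The minimum defining $r_0$ occurs at $\xi=b^2/(a^2-b^2)$ if $a^2\ge2b^2$, and at
$\xi=1$ otherwise. Substitution gives (\ref{ell}).
\end{proof}

\subsection{Matching the Photon to the Exterior Vacuum}

States of type 2 contain varying numbers of photons, and must be related to the
classical fields considered so far. For a smooth, compactly supported $f$, write
\begin{equation}\label{X}
X=\int\bar f\cdot F\,d^3x=\ann(u)+\ann^\dagger(v),\qquad
u=X^\dagger|0\rangle,\quad v=X|0\rangle .
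\end{equation}
By (\ref{field}), $u$ and $v$ are one-photon vectors of opposite helicity. Their
momentum densities are $|k|\,|P_+\hat f|^2$ and $|k|\,|P_-\hat f|^2$, the latter
with $k$ reversed.

\paragraph{From a confined wave to a localized state.}
This step is the construction of Gulla, Ryen and Skaar \cite{GS,RGS}. We repeat it
in order to bound the energy. Let $f$ be supported in $K$ and scaled so that
$\|u\|=\cosh\theta$ and $\|v\|=\sinh\theta$. Let $\ann_1,\ann_2$ annihilate the
normalized modes $u,v$. Then
\[
X=\ann_1\cosh\theta+\ann_2^\dagger\sinh\theta,\qquad
X'=\ann_2\cosh\theta+\ann_1^\dagger\sinh\theta
\]
are independent annihilation operators. In their number basis, with
$t=\tanh\theta$, the vacuum is $(\cosh\theta)^{-1}\sum_nt^n|n,n\rangle$. The
isometry $X^\dagger(XX^\dagger)^{-1/2}$ is built from fields in $K$, so it commutes
with all exterior observables. Therefore
\[
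\psi=X^\dagger(XX^\dagger)^{-1/2}|0\rangle
=(\cosh\theta)^{-1}\sum_{n\ge0}t^n|n+1,n\rangle
\]
is of type 2.

On $\psi$ we have
$\ann_1^\dagger\ann_1-\ann_2^\dagger\ann_2=X^\dagger X-X'^\dagger X'=1$. So there is
exactly one photon precisely when mode 2 is empty, and that photon is in the mode
$u$. From $\ann_2=(X'-tX^\dagger)\cosh\theta$ we find
\[
\|\ann_2\psi\|^2=\sum_{n\ge0}t^{2n+2}\big(\sqrt{n+2}-\sqrt{n+1}\big)^2
\le\sinh^2\theta=\|v\|^2 .
\]
Let $\omega_u,\omega_v$ be the mean energies of the two normalized modes. The
Hamiltonian has no matrix element between them, since it conserves helicity. Hence
\begin{equation}\label{licht}
\text{defect of }\psi\le\|v\|^2,\qquad
\text{frequency of }\psi\le\omega_u(1+\|v\|^2)+\omega_v\|v\|^2 .
\end{equation}

\paragraph{From a localized state to a confined wave.}
In the converse direction it is essential to lose no constant factor in the
exponent. The following lemma treats both types together.

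\begin{lemma}\label{both}
If a state of either type has defect $\eps\le e^{-L}$, with $L$ large, then its
spectrum satisfies
\begin{equation}\label{mugap}
\mu\big\{p:\ \pi T(p)\le L-CL^{1/3}(\ln L)^{2/3}\big\}\le C/L^2 .
\end{equation}
\end{lemma}

\begin{proof}
For type 1, rescale so that $\int(|\Phi_+|^2+|\Phi_-|^2)=1$. Let $G_\pm$ equal
$\Phi_\pm$ in $K$ and zero outside. Then $\|G_\pm-\Phi_\pm\|_{L^2}\le e^{-L/2}$.
Since $P_\mp\Phi_\pm=0$, also $\|P_\mp G_\pm\|_{L^2}\le e^{-L/2}$.
Lemma~\ref{thr} applies to each of $G_+$ and $G_-$, and (\ref{mugap}) follows.

For type 2, write the state as $\psi=\phi+\psi'$, where $\phi$ is its one-photon
component and $\|\psi'\|^2=\eps$. Now take $f$ in (\ref{X}) supported
\emph{outside} $K$. Strict localization gives $\|X\psi\|^2=\|v\|^2$. The
commutation relations give
\[
\|X\phi\|^2=|\langle u,\phi\rangle|^2+|\langle v,\phi\rangle|^2+(1-\eps)\|v\|^2 .
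\]
In $\langle X\phi,X\psi'\rangle=\langle X^\dagger X\phi,\psi'\rangle$, only the
three-photon term $\ann^\dagger(u)\ann^\dagger(v)\phi$ contributes. Its norm is at
most $\sqrt6\,\|u\|\,\|v\|$. Expanding $\|X\psi\|^2$ and dropping
$\|X\psi'\|^2\ge0$, we obtain
\[
|\langle u,\phi\rangle|^2+|\langle v,\phi\rangle|^2
\le\eps\|v\|^2+2\sqrt{6\eps}\,\|u\|\,\|v\| .
\]
The same argument for $X^\dagger$ replaces $\eps\|v\|^2$ by $\eps\|u\|^2$. Using
the smaller of the two bounds,
\begin{equation}\label{geom}
|\langle u,\phi\rangle|^2+|\langle v,\phi\rangle|^2\le6\,e^{-L/2}\,\|u\|\,\|v\| .
\end{equation}
Since $\langle u,\phi\rangle=\langle0|X|\phi\rangle$, the inequality of arithmetic
and geometric means gives
\[
|\langle0|X|\phi\rangle|\le L^{-1}\,\|X^\dagger|0\rangle\|
+\tfrac32Le^{-L/2}\,\|X|0\rangle\| .
\]
Both the bra $\langle0|X$ and the ket $X|0\rangle$ are linear in $X$. By the
Hahn--Banach theorem there are therefore one-photon vectors $\phi_1,\phi_2$, with
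$\|\phi_1\|\le1/L$ and $\|\phi_2\|\le\frac32Le^{-L/2}$, such that
\[
\langle0|X|\phi\rangle=\langle0|X|\phi_1\rangle+\langle\phi_2|X|0\rangle
\]
for every exterior $X$. In other words, the classical field
\[
G(x)=\langle0|F(x)|\phi-\phi_1\rangle-\langle\phi_2|F(x)|0\rangle
\]
is supported in $K$. Its first term is $P_+G$ and its second is $P_-G$.

The norm (\ref{norm}) dominates $\|\cdot\|_{-1}$. Hence $G/3$ satisfies the
hypotheses of Lemma~\ref{thr}, with $L-2\ln L$ in place of $L$. The term with
weight $1/|p|$ in (\ref{gap}), together with $\|\phi_1\|\le1/L$, gives
(\ref{mugap}) for the positive-helicity part of $\phi$. For the negative-helicity
part, repeat the last steps with $F^\dagger$ and $X^\dagger$, which (\ref{geom})
also covers.
\end{proof}

\subsection{Matching the Upper and Lower Bounds}

\paragraph{Attainment.}
Suppose $K\supset\mathcal C(\rho,\be)$, after a translation, and take $f$ from
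Lemma~\ref{wave}.

For type 1, let $\Phi_+$ be proportional to $P_+f$ and let $\Phi_-=0$. Outside $K$
we have $P_+f=-P_-f$, so (\ref{neg}) bounds the defect by $w^Ce^{-2\pi\kappa}$. By
(\ref{pos}) the frequency is $k_*+O(w)$.

For type 2, use the state $\psi$ built from $f$. By (\ref{pos}),
\[
\omega_u=\frac{\int|k|^2|P_+\hat f|^2\,d^3k}{\int|k|\,|P_+\hat f|^2\,d^3k}=k_*+O(w).
\]
By (\ref{neg}), both $\|v\|^2$ and $\omega_v\|v\|^2$ are at most
$w^Ce^{-2\pi\kappa}$. So (\ref{licht}) gives the same bounds as for type 1.

Given $\omega$, choose $w$ so that the upper bound $k_*+Cw$ on the frequency equals
$\omega$. Then $w=O(\omega^{1/3})$ and $\kappa=\rho\omega-O(\omega^{1/3})$. This
proves the left inequality of (\ref{law}) for every envelope. By the second term
of (\ref{pos}), the states of both types form beams along $\be$. This proves the
``if'' part of Theorem~\ref{shape}.

\paragraph{Impossibility.}
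Let a state of either type have frequency at most $\omega$ and defect at most
$e^{-L}$, with $L$ large. Since $T(p)\le T_{\max}|p|$, Lemma~\ref{both} gives
\[
\omega\ \ge\ \Big(1-\frac C{L^2}\Big)\,
\frac{L-CL^{1/3}(\ln L)^{2/3}}{\pi T_{\max}} .
\]
For type 2 we have used here that the other photon-number sectors carry
non-negative energy. It follows that $L\le C\omega$, and then that
\begin{equation}\label{upper}
\ln\frac1{\eps_j(K,\omega)}\le\pi T_{\max}\,\omega+C\omega^{1/3}(\ln\omega)^{2/3}.
\end{equation}
Parts (c) and (d) of Lemma~\ref{geo} now complete Theorem~\ref{size}. Part (a)
gives (\ref{iso}), and its strict improvement for centrally symmetric bodies other
than capsules. A capsule has $W=3\rho$, so it attains the coefficient $2\pi/3$.
This completes Theorem~\ref{best}.

Finally, suppose that a beam along $\be$ has defects at most $e^{-L}$, with
$L=2\pi r\omega-o(\omega)$. If $T(\be)<2r$, upper semicontinuity gives $r_1<r$ such
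that $T\le2r_1$ on a neighborhood of $\be$. The spectrum of the beam then has mass
tending to one in the set $\{\pi T(p)\le2\pi r_1\omega\}$, which contradicts
(\ref{mugap}). Hence $T(\be)\ge2r$, and Lemma~\ref{geo}(b) gives
$K\supset\mathcal C(r,\be)$. This completes Theorem~\ref{shape}.

\subsection{Propagation and Other Envelopes}

The capsule is the envelope at one instant, that of tightest confinement. At other
times a state of type 2 is still exactly vacuum at all points farther than $|t|$
from $K$, but nothing here implies that the packet moves rigidly. The laws are
asymptotic, so they do not give the optimal defect for an envelope of about one
wavelength. They are proved for pure states of the free field.

For a general convex envelope, such as a cube or an asymmetric egg, we have shown
that the rate lies between $2\pi\rho(K)$ and $\pi T_{\max}\le2\pi W/3$. The proof
that the first two numbers coincide used central symmetry, and a plane through
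each momentum on which the projection of $K$ holds no larger pair of discs than
$K$ holds balls. Without these properties the exact rate is not determined by the
present argument.

\end{document}
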